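\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem*{defn*}{Definition}

\newcommand{\An}{\mathbf{An}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Ret}{\mathbf{R}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
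\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\N}{\mathcal N}
\newcommand{\tK}{\widetilde K}
\newcommand{\tR}{\widetilde R}
\newcommand{\pend}{\unskip\nobreak\hfill$\triangleleft$}

\title{Functorial transfers exist only in mod $2$ homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monoidal Grothendieck construction turns a fibration with finite fibres into a dualizable local system of spectra, and the trace of its diagonal is the Becker--Gottlieb transfer. This transfer was recently shown not to respect composition. We determine when \emph{any} extension of the smooth transfer does. In the homology theory of a spectrum $M$, the transfer for smooth bundles of closed manifolds extends functorially to all fibrations with finite fibres if and only if $M$ is a sum of shifts of $H\F_2$. The same condition decides whether the Becker--Gottlieb transfer is functorial on fibrations with Poincar\'e fibres. Once bundles of manifolds with boundary are included, no nonzero homology theory admits an extension. We also show that, for simply connected fibres, Becker--Gottlieb transfers always compose up to Frobenius.
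\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Overview}
\addcontentsline{toc}{subsection}{Overview}

This paper decides in which homology theories fibrations admit a transfer that respects composition.

Un/straightening identifies anima over $B$ with functors $B\to\An$, and by Ramzi's monoidal Grothendieck construction \cite{Ram} it does so as a symmetric monoidal functor of $B$. One use of this monoidal structure is to take traces. Call a map $p:E\to B$ \emph{finite} if its fibres are finite anima. It then defines a dualizable object $b\mapsto\Sph[E_b]$ of $\Fun(B,\Sp)$, and the trace of the diagonal of this object is the Becker--Gottlieb transfer \cite{BG76}
$$\tau(p):\Sph[B]\longrightarrow\Sph[E].$$
For a smooth bundle of closed manifolds, this recovers the earlier geometric transfer of \cite{BG75}.

Transfers compose in towers of smooth bundles. Whether $\tau(gf)\simeq\tau(f)\tau(g)$ for all finite maps $X\xrightarrow{f}Y\xrightarrow{g}Z$ was open for fifty years, until Lehner--Malkiewich--Naef \cite{LMN} and Naef--Stoll \cite{NSt} found counterexamples. Their results concern one particular formula. They leave open whether the smooth transfer has some other extension to fibrations which is functorial. To state the answer, we ask as little of such an extension as we can.

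\begin{defn*}
Let $M$ be a spectrum, and let $\mathcal P$ be a class of finite maps between finite anima which is closed under composition. A \emph{functorial transfer} on $\mathcal P$ in $M$-homology assigns to each $p:E\to B$ in $\mathcal P$ a homomorphism $t(p):M_*(B)\to M_*(E)$, in such a way that $t(gf)=t(f)t(g)$. It is \emph{classical} on $p$ if $t(p)=\tau(p)_*$.
\pend\end{defn*}

We require no naturality, additivity or coherence, and $t(p)$ need not come from a map of spectra. A finite map is called \emph{Poincar\'e} if its fibres satisfy Poincar\'e duality (see Recollection \ref{rec:dual}); for example, they may be closed manifolds. Our main theorem is the following.

\begin{thmx}\label{thm:A}
For a spectrum $M$, the following are equivalent.
\begin{enumerate}
\item There is a functorial transfer in $M$-homology on all finite maps which is classical on smooth bundles of closed manifolds.
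\item There is a functorial transfer in $M$-homology on Poincar\'e maps which is classical on smooth bundles of closed manifolds.
\item We have $M\otimes\tau(gf)\simeq M\otimes(\tau(f)\tau(g))$ for all composable Poincar\'e maps $f,g$.
\item $M$ is a sum of shifts of $H\F_2$.
\end{enumerate}
When they hold, the transfer in (1) can be chosen to be natural for pullback squares.
\end{thmx}

Thus the smooth transfer has no functorial extension in stable homotopy, $K$-theory, Morava $K$-theory of positive finite height, or homology with integral, rational or odd primary coefficients. In mod $2$ homology it has one. That extension differs from $\tau$ on some bundles of manifolds with boundary, and this cannot be avoided:

\begin{thmx}\label{thm:B}
If $M\neq0$, there is no functorial transfer in $M$-homology on all finite maps which is classical on smooth bundles of compact manifolds with boundary.
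\end{thmx}

Both obstructions come from triangles $X\xrightarrow{f}Y\xrightarrow{g}Z$ in which $f$ \emph{and} $gf$ are smooth bundles, with $\tau(f)=0$ and $\tau(gf)\neq0$. No value of $t(g)$ can make such a triangle commute. One of these triangles has the following geometric consequence.

\begin{corx}\label{cor:euler}
There are maps $X\xrightarrow{f}Y\xrightarrow{g}S^4$ such that $f$ is a principal circle bundle, the fibres of $g$ have the homotopy type of a closed simply connected manifold, and $gf$ is a smooth bundle of closed simply connected manifolds whose vertical Euler class has infinite order. In particular, no extension of the vertical Euler class to oriented Poincar\'e maps is multiplicative under composition, integrally or rationally.
\end{corx}

Finally, we bound the failure of $\tau$ itself, without any duality assumption.

\begin{thmx}\label{thm:C}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be finite maps, and suppose that the fibres of $g$ are simply connected. For every prime $\ell$ and every homogeneous $\alpha\in H^*(X;\F_\ell)$,
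$$\bigl(\tau(gf)^*\alpha-\tau(g)^*\tau(f)^*\alpha\bigr)^\ell=0\quad\text{in }H^*(Z;\F_\ell).$$
\end{thmx}

So these transfers compose in mod $\ell$ cohomology whenever $H^*(Z;\F_\ell)$ is reduced. Using all primes, they compose in integral cohomology when $Z$ is $BU(n)$ or the classifying space of a torus.

\subsection*{Relation to other work}
\addcontentsline{toc}{subsection}{Relation to other work}

The composition problem is surveyed in \cite[Section 6.3]{CCRY}. Transfers compose when the \emph{lower} map $g$ is a smooth bundle \cite{DWW,LM}, and Klein--Malkiewich--Ramzi \cite{KMR} proved that they always compose on $\pi_0$.

The closest results are the two counterexamples. In \cite{LMN}, $f$ is a finite covering and $Z$ is a circle. The example of \cite{NSt} is detected in rational cohomology, and is built with $C_\infty$-algebras and an odd spherical fibration. Our example in Section \ref{sec:circle} has the same general shape as the latter, and we do not claim the non-functoriality of $\tau$ as new. The new features are that the composite is smoothable, which is what rules out other transfers, and that the obstruction is a split surjection of spectra, so that every homology theory sees it. To our knowledge, Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are new, as is any counterexample with Poincar\'e fibres.

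Several ingredients are classical. Building fibrations from units of $\Sph[\Omega K]$ is basic to Waldhausen's $A$-theory. Fibrewise thickenings appear in \cite{CG,DWW,KW}. The fibrewise Euler class of a Poincar\'e map is studied in \cite{HLLRW}, and our computation of it modulo $2$ follows the argument of Thom and Wu for manifolds. The splitting in Lemma \ref{lm:J} follows Thom's splitting of $MO$. Theorem \ref{thm:C} rests on the description of $\tau$ through free loops \cite{LM,CCRY} and on the cyclotomic trace \cite{BHM}.

\subsection*{Philosophy}
\addcontentsline{toc}{subsection}{Philosophy}

In \cite{Ram}, statements about algebras are deduced from statements one categorical level higher. The problem here has three such levels. At the top, $X\mapsto\Fun(X,\Sp)$ is symmetric monoidal, and pullback functors compose for formal reasons. Taking dimensions gives $X\mapsto\Sph[LX]$, which inherits functorial transfers. The functor $X\mapsto\Sph[X]$ is a natural retract of this one, and Theorem \ref{thm:B} says that the structure cannot be brought down to it by any means compatible with geometry.

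The role of the prime $2$ has a simple explanation. Making the fibres closed adds to each cell a dual cell, and so multiplies the obstruction by the transfer of a double covering. That transfer vanishes in every family exactly for sums of shifts of $H\F_2$.

\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}

Section \ref{sec:back} contains background. In Section \ref{sec:circle} we construct the basic triangle and prove Theorem \ref{thm:B}. In Section \ref{sec:closed} we make its fibres closed and prove Corollary \ref{cor:euler}. Theorem \ref{thm:A} is proved in Section \ref{sec:mod2}, and Theorem \ref{thm:C} in Section \ref{sec:frob}, which is independent of the examples. Appendix \ref{sec:thick} gives the form of fibrewise thickening that we use.

\subsection*{Conventions}
\addcontentsline{toc}{subsection}{Conventions}

``Category'' means $\infty$-category, and $\An$ and $\Sp$ are the categories of anima and spectra. We put $\Sph[X]=\Sigma^\infty_+X$, and use the same letter for a map of anima and the induced map of spectra. The circle group is $\T$.

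We write $\Sp^B=\Fun(B,\Sp)$, with its pointwise tensor product and unit $\Sph_B$. A map $p:E\to B$ gives adjoint functors $p_!\dashv p^*\dashv p_*$, and we put $\Sph_B[E]=p_!\Sph_E$. A map of anima is a \emph{smooth bundle} if it is equivalent to a fibre bundle with compact smooth fibres and smooth transition functions. For such a bundle, $\partial$ denotes the fibrewise boundary. Corners are smoothed without comment.

\section{Transfers, cells and duality}\label{sec:back}

The material in this section is standard. Under $\An_{/B}\simeq\Fun(B,\An)$, the functor $E\mapsto\Sph_B[E]$ is $\Sigma^\infty_+$ applied pointwise, so it is symmetric monoidal. If $p:E\to B$ is finite, then $P=\Sph_B[E]$ is dualizable, and $\tau(p)$ is the colimit over $B$ of
$$\Sph_B\xrightarrow{\mathrm{coev}}P\otimes P^\vee\xrightarrow{\Delta\otimes\id}P\otimes P\otimes P^\vee\xrightarrow{\id\otimes\ev}P.$$
We write $\tau_E$ for $\tau(p)$ when the base is understood.

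\begin{recoll}\label{rec:tau}
The transfer has the following properties; see \cite{BG75,BG76}, \cite[Section 3]{KW} and \cite[Section 6]{CCRY}.
\begin{enumerate}
\item It is natural for pullback squares, $\tau(\id)=\id$, and $\tau(p\times p')=\tau(p)\otimes\tau(p')$. For a finite anima $F$, the composite $\Sph\xrightarrow{\tau_F}\Sph[F]\to\Sph$ is $\chi(F)$.
\item If $E=E_1\sqcup_{E_0}E_2$ is a pushout of finite maps to $B$, with structure maps $i_k:E_k\to E$, then $\tau_E=i_1\tau_{E_1}+i_2\tau_{E_2}-i_0\tau_{E_0}$.
\item For a smooth bundle of closed manifolds with vertical tangent bundle $T$, the transfer is the Pontryagin--Thom map $\Sph[B]\to E^{-T}$ followed by the map $E^{-T}\to\Sph[E]$ induced by the zero section of $T$. In particular, \emph{the transfer of a principal $\T$-bundle is null}. If $T$ is oriented, then $\tau(p)^*\alpha$ is the fibre integral of $e(T)\alpha$. \pend
\end{enumerate}
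\end{recoll}

\begin{defn}
An anima $E$ over $B$ is obtained from $E'$ by \emph{attaching a $d$-cell} if it is a pushout $E'\sqcup_{B\times S^{d-1}}B$ over $B$. The resulting section $B\to E$ is the \emph{centre} of the cell. We call $E\to B$ \emph{cellular} if $E$ is obtained from $\emptyset$ by attaching finitely many cells, in any order of dimensions.
\pend\end{defn}

\begin{lm}\label{lm:cells}
Let $E'\to B$ be finite, and let $i:E'\to E$ be obtained by attaching cells of dimensions $d_1,\dots,d_r$ with centres $s_1,\dots,s_r$. Then $\tau_E=i\tau_{E'}+\sum_k(-1)^{d_k}s_k$.
\end{lm}
\begin{proof}
It suffices to treat one cell. The map $B\times S^{d-1}\to E$ factors through the centre $s$, so Recollection \ref{rec:tau} gives $\tau_E=i\tau_{E'}+s-\chi(S^{d-1})s$.
\end{proof}

We will build fibrations stably and then desuspend them. Let $\Ret(W)=\Fun(W,\An_*)$, which un/straightening identifies with the category of retractive anima over $W$. The pointwise functor $\Sigma^\infty:\Ret(W)\to\Sp^W$ preserves colimits, and commutes with restriction and left Kan extension along maps of anima.

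\begin{lm}\label{lm:desusp}
Let $W$ be an anima.
\begin{enumerate}
\item Every compact object of $\Sp^W$ has a suspension of the form $\Sigma^\infty A$ with $A\in\Ret(W)$ compact.
\item Let $A,A'\in\Ret(W)$ be compact. After enough suspensions, any map $\Sigma^\infty A\to\Sigma^\infty A'$ comes from a map in $\Ret(W)$, and any equivalence comes from an equivalence.
\item Given $W\to Z$ with $Z$ finite, an object of $\Sp^W$ whose restrictions to the fibres $W_z$ are compact is itself compact.
\item Restriction along a finite map $W'\to W$ preserves compact objects of $\Ret(W)$ and of $\Sp^W$.
\end{enumerate}
\end{lm}
\begin{proof}
The category $\Sp^W$ is the stabilization of the compactly generated category $\Ret(W)$. Hence $(\Sp^W)^\omega$ is the colimit of $\Ret(W)^\omega\xrightarrow{\Sigma}\Ret(W)^\omega\xrightarrow{\Sigma}\cdots$; see \cite[Section C.1.1]{SAG}, and note that this filtered colimit is idempotent complete. This gives (1) and (2). Statements (3) and (4) hold because limits over finite anima commute with filtered colimits.
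\end{proof}

\begin{recoll}\label{rec:dual}
Let $p:E\to B$ be finite. There is an essentially unique \emph{dualizing object} $D_p\in\Sp^E$, equipped with a map $[p]:\Sph_B\to p_!D_p$, such that the cap product
$$-\cap[p]:\ p_*F\longrightarrow p_!(D_p\otimes F)$$
is an equivalence for all $F\in\Sp^E$; see \cite{Klein}, \cite[Section I.4]{NS} and \cite{Cno}. The pair is compatible with base change, and its defining property can be checked on the fibres of $p$. We call $p$ \emph{Poincar\'e} if $D_p$ is invertible. By \cite{Klein}, this means that the fibres are Poincar\'e complexes. We need two computations.
\begin{enumerate}
\item For composable finite maps, the projection formula gives $D_{gf}\simeq D_f\otimes f^*D_g$, with $[gf]$ the composite of $[g]$ and $[f]$. In particular, Poincar\'e maps are closed under composition.
\item For a smooth bundle $\N\to B$ with vertical tangent bundle $T$, the dualizing object is $\Sph^{-T}\otimes\operatorname{cofib}(\Sph_\N[\partial\N]\to\Sph_\N)$. The map $[p]$ is the fibrewise Pontryagin--Thom collapse, and on fibres the defining property is Poincar\'e--Lefschetz duality \cite[Section 18.6]{MS}. In particular, $D_f\simeq\Sigma^{-1}\Sph$ for a principal $\T$-bundle $f$. \pend
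\end{enumerate}
\end{recoll}

\section{A smooth bundle that factors through a circle bundle}\label{sec:circle}

Write $\pr:\Sph[S^4]\to\Sigma^\infty S^4$ for the projection, which is split surjective. We will prove the following.

\begin{thm}\label{thm:basic}
There are finite maps $X\xrightarrow{f}Y\xrightarrow{g}S^4$ of simply connected finite anima, and a map $b:X\to S^4$, such that
\begin{enumerate}
\item $f$ is a principal $\T$-bundle;
\item $gf$ is cellular;
\item the composite $\Sph[S^4]\xrightarrow{\tau(gf)}\Sph[X]\xrightarrow{b}\Sph[S^4]\xrightarrow{\pr}\Sigma^\infty S^4$ is $\pm\pr$.
\end{enumerate}
\end{thm}

Here is the idea. The preimage of a cell under a circle bundle consists of two cells, of adjacent dimensions. If they have the same centre, their contributions to Lemma \ref{lm:cells} cancel. We will twist a cell of $Y$ over $S^4$ so that it no longer has a centre, while the two cells above it have \emph{different} centres.

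Let $K=S^3\vee\CP^2$, and let $\pi:\tK\to K$ be the principal $\T$-bundle which is trivial over $S^3$ and is the Hopf bundle over $\CP^2$. Thus $\tK=S^5\cup_\T(S^3\times\T)$ is simply connected. The collapse map
$$\beta:\tK\longrightarrow\tK/S^5=S^3\wedge\T_+\longrightarrow S^3\wedge\T=S^4$$
is an isomorphism on $H_4\cong\Z$.

Put $R=\Sph[\Omega K]$ and $\tR=\Sph[\Omega\tK]$. We identify $\Sp^K$ and $\Sp^{\tK}$ with left modules over these rings, so that $\pi^*$ is restriction of scalars. Let $x\in\pi_2\Omega K$ and $y\in\pi_1\Omega K$ be adjoint to the inclusions of $S^3$ and $\CP^1$. We identify $\pi_i\Omega\tK$ with $\pi_i\Omega K$ for $i\geq2$.

For a group $G$ in anima and $i\geq1$, let $h:\pi_iG\to\pi_i\Sph[G]$ be the stable Hurewicz homomorphism, with values in the augmentation ideal. We also write $\bar a=h(a)$. The next lemma is the stable form of Samelson's formula.

\begin{lm}\label{lm:samelson}
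For $a\in\pi_iG$ and $a'\in\pi_jG$ with $i,j\geq1$, the Samelson product satisfies $h\langle a,a'\rangle=\bar a\bar a'-(-1)^{ij}\bar a'\bar a$.
\end{lm}
\begin{proof}
The group $[S^i\times S^j,G]$ maps to the units of the ring $\Sph[G]^0(S^i\times S^j)$, sending $a$ and $a'$ to elements $1+u$ and $1+u'$. The reduced diagonal of a sphere of positive dimension is null, so every monomial in $u,u'$ with a repeated letter vanishes. The commutator therefore maps to
$$(1+u)(1+u')(1-u)(1-u')=1+uu'-u'u.$$
The claim follows, since $S^i\times S^j\to S^{i+j}$ has a stable section.
\end{proof}

\begin{lm}\label{lm:identity}
There is a class $v\in\pi_3\Omega\tK$ such that $\bar y\,\bar x\,\bar y=\bar v\,\bar y$ in $\pi_4R$, and such that the adjoint $S^4\to\tK$ of $v$, followed by $\beta$, has degree $\pm1$.
\end{lm}
\begin{proof}
The loop map $\Omega\CP^2\to\T$ has $3$-connected fibre $\Omega S^5$. So in degree $2$ the augmentation ideal of $\Sph[\Omega\CP^2]$ agrees with that of $\Sph[\T]$, which is generated by $\eta\bar y$. Hence $\bar y^2=\lambda\eta\bar y$ for some $\lambda\in\{0,1\}$. Let
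$$v=\langle y,x\rangle+\lambda\,(x\circ\eta),$$
where $\eta:S^3\to S^2$ is the Hopf map. By Lemma \ref{lm:samelson},
$$\bar y\bar x\bar y=(\bar y\bar x-\bar x\bar y)\bar y+\bar x\bar y^2=\bigl(h\langle y,x\rangle+\lambda\bar x\eta\bigr)\bar y=\bar v\bar y.$$

The adjoint of $x\circ\eta$ factors through $S^3$, so it is zero in $H_4(\tK)$. The adjoint of $\langle y,x\rangle$ is, up to sign, the Whitehead product of $\CP^1$ and $S^3$. This is the boundary of a generator of $\pi_5(S^3\times\CP^2,K)\cong\Z$, the first nonzero relative homotopy group. Passing to circle bundles and applying the relative Hurewicz theorem gives
$$\pi_5(S^3\times\CP^2,K)\cong\pi_5(S^3\times S^5,\tK)\cong H_5(S^3\times S^5,\tK).$$
The last group surjects onto $H_4(\tK)$, because $H_4(S^3\times S^5)=0$. So the adjoint of $v$ generates $H_4(\tK)$.
\end{proof}

Let $N$ be an object of a stable category $\mathbf C$. Functors $S^4\to\mathbf C$ with value $N$ at the base point are classified by $\pi_3\operatorname{Aut}(N)\cong\pi_3\End(N)$. We write $N_\theta$ for the family given by $\theta\in\pi_3\End(N)$. A map $\varphi:N\to N'$ extends to a map $N_\theta\to N'_{\theta'}$ if and only if
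\begin{equation}\label{eq:extend}
\theta'\varphi=\varphi\theta\quad\text{in }\pi_3\operatorname{map}(N,N').
\end{equation}
Indeed, the mapping anima form a fibration over $S^4$, and the difference of the two sides is the obstruction to a section through $\varphi$.

For example, let $\sigma:S^4\to\tK$ be pointed, with adjoint $\hat\sigma\in\pi_3\Omega\tK$. The family $z\mapsto\sigma(z)_!\Sph$ is the free module $\tR$, twisted by right multiplication by $\pm h(\hat\sigma)$; the sign depends only on conventions. As an object of $\Sp^{\tK\times S^4}$, this family is $s_!\Sph_{S^4}$, where $s:S^4\to\tK\times S^4$ is the graph of $\sigma$.

\begin{defn}
Let $\mathcal E\in\Fun(S^4,\Sp^K)\simeq\Sp^{K\times S^4}$ be the family $R_\theta$, where $\theta$ is right multiplication by $\bar x\bar y\in\pi_3R$.
\pend\end{defn}

\begin{prop}\label{prop:split}
There is a cofibre sequence in $\Sp^{\tK\times S^4}$
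$$\Sigma s_{1!}\Sph_{S^4}\longrightarrow(\pi\times\id)^*\mathcal E\longrightarrow s_{0!}\Sph_{S^4},$$
where $s_0$ is the graph of the constant map, and $s_1$ is the graph of a map $\sigma:S^4\to\tK$ such that $\beta\sigma$ has degree $\pm1$.
\end{prop}
\begin{proof}
The map $y:S^1\to\Omega K$ splits $\Omega K\to\T$, so multiplication $\Omega\tK\times S^1\to\Omega K$ is an equivalence. Hence $R$ is a free left $\tR$-module on $1$ and $\bar y$, and there is a cofibre sequence of $\tR$-modules
$$\Sigma\tR\xrightarrow{\ \varphi\ }R\xrightarrow{\ q\ }\tR,$$
where $\varphi$ sends the generator to $\bar y$ and $q(1)=1$.

The map $\theta\varphi$ sends the generator to $\bar y\bar x\bar y=\bar v\bar y$. By \eqref{eq:extend}, $\varphi$ therefore extends to a map of families whose source is $\Sigma\tR$ twisted by $\pm\bar v$. This source is $\Sigma s_{1!}\Sph_{S^4}$, for $\sigma$ the adjoint of $\pm v$.

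The cofibre is a family $\tR_{\theta''}$, and $\theta''q=q\theta$, again by \eqref{eq:extend}. Since $\bar x$ comes from $\pi_2\tR$, the element $\bar x\bar y$ lies in the image of $\varphi$. Evaluating on $1$ gives $\theta''(1)=q(\bar x\bar y)=0$, so the cofibre is the constant family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
We use Lemma \ref{lm:desusp} throughout. The object $\mathcal E$ is compact, so for large $m$ there is a compact retractive anima $Y$ over $K\times S^4$ with $\Sigma^\infty Y\simeq\Sigma^m\mathcal E$. We are free to increase $m$, by suspending $Y$ over $K\times S^4$. Let $g:Y\to S^4$ be the projection. A fibre of $g$ is a compact retractive anima over $K$ whose suspension spectrum is $\Sigma^mR$, so after increasing $m$ it is $K\vee S^m$. In particular $g$ is finite, and $Y$ is finite and simply connected.

Let $f:X\to Y$ be the pullback of $\pi$. Then $X$ is a compact retractive anima over $\tK\times S^4$, with suspension spectrum $\Sigma^m(\pi\times\id)^*\mathcal E$. For a section $s:S^4\to\tK\times S^4$, let $A^d(s)$ be the retractive anima obtained by gluing $S^d\times S^4$ to $\tK\times S^4$ along $s$. It is compact, and $\Sigma^\infty A^d(s)\simeq\Sigma^ds_!\Sph_{S^4}$. By Proposition \ref{prop:split}, after increasing $m$ again, $X$ is the cofibre in $\Ret(\tK\times S^4)$ of a map
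$$A^{m-1}(s_0)\longrightarrow A^{m+1}(s_1).$$

This says that $X$ is obtained from $\tK\times S^4$ by attaching first an $(m+1)$-cell and then an $m$-cell, and that the retraction $r:X\to\tK\times S^4$ takes their centres to $s_1$ and $s_0$. A finite cell structure on $\tK$ makes $\tK\times S^4\to S^4$ cellular with constant centres. So $gf$ is cellular, and $X$ is finite and simply connected.

Let $b$ be the composite of $r$, the projection to $\tK$, and $\beta$. It takes the centre of the $(m+1)$-cell to $\beta\sigma$, and every other centre to a constant map. By Lemma \ref{lm:cells}, the composite in (3) is $(-1)^{m+1}\pr\circ\beta\sigma=\pm\pr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $t$ is such a transfer, and take $f,g$ as in Theorem \ref{thm:basic}. The map $f$ is a smooth bundle, and so is $gf$ by Proposition \ref{prop:thick}. Hence
$$\tau(gf)_*=t(gf)=t(f)t(g)=\tau(f)_*\,t(g)=0.$$
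By Theorem \ref{thm:basic}(3), the surjection $M_*(S^4)\to\pi_{*-4}M$ factors through $\tau(gf)_*$. So $M=0$.
\end{proof}

\section{Closing the fibres}\label{sec:closed}

We now replace the fibres by their doubles, twisted by the tautological line bundle $L$ over $\RP^j$. Let
$$\kappa_j:\Sph[\RP^j]\longrightarrow\Sph[S^j]\longrightarrow\Sph$$
be the transfer of the double covering $S(L)=S^j\to\RP^j$, followed by the map to a point.

\begin{thm}\label{thm:closed}
For every $j\geq0$ there are maps $X_j\xrightarrow{f_j}Y_j\xrightarrow{g_j}S^4\times\RP^j$ of finite anima, and a map $b_j:X_j\to S^4$, such that
\begin{enumerate}
\item $f_j$ is a principal $\T$-bundle;
\item the fibres of $g_j$ are equivalent to a closed simply connected smooth manifold;
\item $g_jf_j$ is a smooth bundle of closed simply connected manifolds;
\item $\pr\circ b_j\circ\tau(g_jf_j)=\pm\pr\otimes\kappa_j$ as maps $\Sph[S^4]\otimes\Sph[\RP^j]\to\Sigma^\infty S^4$.
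\end{enumerate}
\end{thm}

For a smooth bundle $\N$, let $W(\N)=\N\cup_{\partial\N}\N=\partial(\N\times D^1)$ be its fibrewise double. We view it as a retractive anima over $\N$. It is the join of $\partial\N$ and $S^0$ over $\N$, so $\Sigma W(\N)\simeq W(\N\times D^1)$. If the vertical tangent bundle of $\N$ is trivial of rank $n$, then Recollection \ref{rec:dual}(2) identifies $\Sigma^\infty W(\N)$ with the $n$-fold suspension of the dualizing object.

So the double depends, stably, only on the underlying map of anima. This is what lets us descend it along $f$, even though $g$ is not a smooth bundle.

\begin{lm}\label{lm:descend}
Take $X\xrightarrow{f}Y\xrightarrow{g}S^4$ as in Theorem \ref{thm:basic}, and let $F$ be a fibre of $g$. For some odd $n$ there are
\begin{itemize}
\item a thickening $\N\to S^4$ of $gf$ with $n$-dimensional fibres, as in Proposition \ref{prop:thick},
\item a compact $(n-1)$-manifold $\N_0\simeq F$ with nonempty boundary,
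\item and a retractive anima $Y^\circ$ over $Y$,
\end{itemize}
such that $f^*Y^\circ\simeq W(\N)$ in $\Ret(X)$ and $Y^\circ|_F\simeq W(\N_0)$ in $\Ret(F)$.
\end{lm}
\begin{proof}
For large $n$, choose $\N$ and $\N_0$ by Proposition \ref{prop:thick}, applied over $S^4$ and over a point. The restriction of $\Sigma^{n-1}D_g$ to $F$ is $\Sigma^\infty W(\N_0)$, which is compact. By Lemma \ref{lm:desusp}, $D_g$ is compact, and for large $n$ we have $\Sigma^{n-1}D_g\simeq\Sigma^\infty Y^\circ$ with $Y^\circ$ compact. By Recollection \ref{rec:dual},
$$\Sigma^\infty f^*Y^\circ\simeq\Sigma^{n-1}f^*D_g\simeq\Sigma^nD_{gf}\simeq\Sigma^\infty W(\N),\qquad\Sigma^\infty Y^\circ|_F\simeq\Sigma^\infty W(\N_0).$$
The four retractive anima involved are compact. So both equivalences desuspend once we replace $(Y^\circ,\N,\N_0)$ by $(\Sigma Y^\circ,\N\times D^1,\N_0\times D^1)$ sufficiently often. One further replacement, if needed, makes $n$ odd.
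\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $Y_j$ be the join, over $Y\times\RP^j$, of $Y^\circ\times\RP^j$ and $Y\times S(L)$. Let $g_j$ be its projection to $S^4\times\RP^j$, and let $f_j:X_j\to Y_j$ be the pullback of $f$. The fibres of $g_j$ are equivalent to $\partial(\N_0\times D^2)$. Joins commute with pullback, so with $V=\R\oplus L$ we have
$$X_j\simeq\partial\bigl(\N\times D(V)\bigr)=\bigl(\N\times S(V)\bigr)\cup_{\partial\N\times S(V)}\bigl(\partial\N\times D(V)\bigr)$$
over $S^4\times\RP^j$. This is a smooth bundle of closed manifolds. For a connected manifold $Q$ with nonempty boundary, the homotopy fibre of $\partial(Q\times D^2)\to Q$ is the double suspension of a nonempty anima. So the closed manifolds above are simply connected. This proves (1), (2) and (3).

Let $\rho:X_j\to\N\simeq X$ be the projection, and put $b_j=b\rho$. Let $\tau_\partial:\Sph[S^4]\to\Sph[\N]$ be the transfer of $\partial\N$ followed by the inclusion. Let $\epsilon:\Sph[\RP^j]\to\Sph$ be induced by the map to a point, and let $\chi_V:\Sph[\RP^j]\to\Sph$ be the transfer of $S(V)$ followed by the map to a point. Recollection \ref{rec:tau}(1) and (2) give
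\begin{equation}\label{eq:double}
\rho\circ\tau(g_jf_j)=\tau_\N\otimes\chi_V+\tau_\partial\otimes\epsilon-\tau_\partial\otimes\chi_V.
\end{equation}

Since $S(V)$ is the pushout of $\RP^j\leftarrow S(L)\to\RP^j$, we have $\chi_V=2\epsilon-\kappa_j$. Next, let $d_k$ and $s_k$ be the indices and centres of the handles of $\N$. Turning the handles upside down builds $\N$ from $\partial\N$ with cells of dimensions $n-d_k$ and the same centres. As $n$ is odd, Lemma \ref{lm:cells} gives
$$\tau_\N-\tau_\partial=\sum_k(-1)^{n-d_k}s_k=-\tau_\N,$$
so $\tau_\partial=2\tau_\N$. Thus \eqref{eq:double} equals $\tau_\N\otimes(2\epsilon-\chi_V)=\tau_\N\otimes\kappa_j$. Now (4) follows from Theorem \ref{thm:basic}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Take $j=0$, so that $\kappa_0=2$. Let $\omega$ generate $H^4(S^4;\Z)$, and let $e$ be the vertical Euler class of $g_0f_0$. By Theorem \ref{thm:closed}(4) and Recollection \ref{rec:tau}(3), the fibre integral of $e\cdot b_0^*\omega$ is $\pm2\omega$. So $e$ has infinite order. The vertical Euler class of $f_0$ is zero, so multiplicativity would force $e=0$, whichever class is assigned to $g_0$.
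\end{proof}

\section{Homology theories with a functorial transfer}\label{sec:mod2}

We first prove the positive half of Theorem \ref{thm:A}. Cohomology in this section has $\F_2$ coefficients.

Let $p:E\to B$ be Poincar\'e, with $E$ connected. Then $T_p=D_p^{-1}$ is a stable spherical fibration, of some rank $d$. The map $[p]$ and the Thom isomorphism define a fibre integral $p_\sharp:H^*(E)\to H^{*-d}(B)$. It is $H^*(B)$-linear, and compatible with composition by Recollection \ref{rec:dual}(1).

\begin{prop}\label{prop:wu}
The Stiefel--Whitney classes $w_i(T_p)$ vanish for $i>d$, and
$$\tau(p)^*\alpha=p_\sharp\bigl(w_d(T_p)\,\alpha\bigr)\qquad\text{for all }\alpha\in H^*(E).$$
\end{prop}
\begin{proof}
Let $q_1,q_2:E\times_BE\to E$ be the projections, and let $\Delta$ be the diagonal. The dualizing object of $q_1$ is $q_2^*D_p$, so the cap product is an equivalence
$$q_{1*}(q_2^*T_p)\simeq q_{1!}\Sph_{E\times_BE}.$$
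The section $\Delta$ gives a map from $\Sph_E$ to the right hand side. It corresponds to a map $\Sph_{E\times_BE}\to q_2^*T_p$. Pulling back the Thom class along this map yields a class $U\in H^d(E\times_BE)$, which satisfies
\begin{equation}\label{eq:U}
\Sq^iU=q_2^*w_i(T_p)\cdot U,\qquad q_{1\sharp}(\xi U)=\Delta^*\xi\quad\text{for }\xi\in H^*(E\times_BE).
\end{equation}
The first identity is pulled back from the one defining $w_i$. The second holds because $U\cap[q_1]=\Delta$ by construction.

It follows that $w_i(T_p)=q_{1\sharp}(\Sq^iU)$. Now $U$ is a class of degree $d$ on an anima, so $\Sq^iU=0$ for $i>d$, and $\Sq^dU=U^2$. Hence $w_i(T_p)=0$ for $i>d$, and $w_d(T_p)=q_{1\sharp}(U^2)=\Delta^*U$.

It remains to compute the transfer. Let $A=p_*H\F_2$, a dualizable commutative algebra in local systems of $H\F_2$-modules over $B$. Dualizing the definition of $\tau$ shows that $\tau(p)^*\alpha$ is the trace of multiplication by $\alpha$ on $A$. Poincar\'e duality identifies $A^\vee$ with $\Sigma^dA$, and the evaluation map with multiplication followed by $p_\sharp$. The coevaluation of $A$ is the section of $A\otimes A^\vee\simeq p_*p^*p_!H\F_2$ given by $\Delta$, so it corresponds to $U$. The trace is therefore $p_\sharp\Delta^*(q_1^*\alpha\cdot U)=p_\sharp(\alpha\,\Delta^*U)$.
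\end{proof}

\begin{prop}\label{prop:mod2}
For Poincar\'e maps $X\xrightarrow{f}Y\xrightarrow{g}Z$, we have $H\F_2\otimes\tau(gf)\simeq H\F_2\otimes(\tau(f)\tau(g))$.
\end{prop}
\begin{proof}
Maps of $H\F_2$-modules are detected on homotopy groups, so it suffices to compare the two sides on cohomology. Working one component at a time, we may assume that $X$, $Y$ and $Z$ are connected. Let $d$ and $d'$ be the ranks of $T_f$ and $T_g$. Since $T_{gf}\simeq T_f\otimes f^*T_g$, the Whitney formula and the vanishing in Proposition \ref{prop:wu} give $w_{d+d'}(T_{gf})=w_d(T_f)\,f^*w_{d'}(T_g)$. Thus
$$\tau(gf)^*\alpha=g_\sharp\Bigl(w_{d'}(T_g)\,f_\sharp\bigl(w_d(T_f)\alpha\bigr)\Bigr)=\tau(g)^*\tau(f)^*\alpha.\qedhere$$
\end{proof}

For the converse, we show that the maps $\kappa_j$ single out $H\F_2$. Let $J$ be the Thom spectrum of the loop map $\Omega\Sigma\RP^\infty\to BO$ which extends $1-L:\RP^\infty\to BO$. The Thom spectrum functor $\An_{/BO}\to\Sp$ is symmetric monoidal: under the monoidal equivalence $\An_{/BO}\simeq\Fun(BO,\An)$ of \cite[Section 4]{Ram}, it is the colimit-preserving extension of the $J$-homomorphism (see also \cite{ABG}). So $J$ is a ring spectrum.

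\begin{lm}\label{lm:J}
$J$ is a sum of shifts of $H\F_2$.
\end{lm}
\begin{proof}
The ring $J$ is connective and of finite type. Since $L$ is not orientable, $\pi_0J=\F_2$, so all the homotopy groups of $J$ are killed by $2$.

The map $(\RP^\infty)^k\to BO$ classifying $\sum(1-L_i)$ is injective on cohomology in degrees $\leq k$, by the splitting principle and because inversion is a self-equivalence of $BO$. It factors through $\Omega\Sigma\RP^\infty$. Hence $H^*(MO)\to H^*(J)$ is injective, and the Steenrod algebra acts freely on the Thom class of $J$, as it does on that of $MO$.

By \cite[Theorem 4.4]{MM}, a connected module coalgebra over a connected Hopf algebra with this property is a free module. So $H^*(J)$ is free over the Steenrod algebra. A basis defines a map from $J$ to a sum of shifts of $H\F_2$ which is an isomorphism on cohomology, hence an equivalence.
\end{proof}

\begin{prop}\label{prop:KP}
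Suppose that $\kappa_j\otimes P$ induces zero on $M$-homology for every $j\geq1$ and every finite spectrum $P$. Then $M$ is a sum of shifts of $H\F_2$.
\end{prop}
\begin{proof}
Fix $j$, and let $C$ be the Thom spectrum of $1-L$ over $\RP^{j+1}$. There is a classical cofibre sequence
$$\Sph[\RP^j]\xrightarrow{\pm\kappa_j}\Sph\longrightarrow C\longrightarrow\Sigma\Sph[\RP^j]=C/\Sph,$$
in which $\Sph\to C$ is the bottom cell. To see this, note that $\RP^{j+1}$ is obtained from a point by attaching the disc bundle $D(L)$ of $\RP^j$ along $S(L)$. The connecting map is then the Pontryagin--Thom collapse for $S(L)\subset L$.

By hypothesis, $C\otimes P\to(C/\Sph)\otimes P$ is surjective on $M$-homology for every finite $P$. Applying this to one factor at a time shows that $C^{\otimes k}\to(C/\Sph)^{\otimes k}$ is surjective on $M$-homology for all $k$.

Let $J_j$ be the Thom spectrum of $\Omega\Sigma\RP^{j+1}\to BO$. The James filtration gives $J_j$ an exhaustive filtration $\Sph=F_0\to F_1\to\cdots$, with multiplication maps $C^{\otimes k}\to F_k$ inducing equivalences $(C/\Sph)^{\otimes k}\simeq F_k/F_{k-1}$. So $M_*(F_k)\to M_*(F_k/F_{k-1})$ is surjective, and $M_*(F_{k-1})\to M_*(F_k)$ is injective. Passing to the colimit over $k$, and then over $j$, we find that $\pi_*M\to\pi_*(M\otimes J)$ is injective.

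By Lemma \ref{lm:J}, $M\otimes J$ admits an $H\F_2$-module structure, so its mod $2$ Hurewicz map is injective. By naturality, $\pi_iM\to H_i(M;\F_2)$ is injective for all $i$. A linear retraction of this map defines a class in $H^i(M;\pi_iM)$. Together, these classes give an equivalence $M\to\prod_i\Sigma^iH\pi_iM$, and each $\pi_iM$ is an $\F_2$-vector space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (1)$\Rightarrow$(2) holds by restriction, and (4)$\Rightarrow$(3) follows from Proposition \ref{prop:mod2}.

(2)$\Rightarrow$(4). Let $t$ be as in (2), and let $Q$ be a finite anima. The maps $f_j\times Q$ and $g_j\times Q$ of Theorem \ref{thm:closed} are Poincar\'e. The first is a principal $\T$-bundle, and their composite is a smooth bundle of closed manifolds. So
$$\tau(g_jf_j\times Q)_*=t(f_j\times Q)\,t(g_j\times Q)=0.$$
By Theorem \ref{thm:closed}(4), and because $\pr$ is split surjective, $\kappa_j\otimes\Sph[Q]$ is zero on $M$-homology. Every finite spectrum is a shift of a retract of some $\Sph[Q]$, so Proposition \ref{prop:KP} applies.

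(3)$\Rightarrow$(1). For a finite map $p:E\to B$, let $E^p\subset E$ be the union of the components on which $D_p$ is invertible. The map $E^p\to B$ is Poincar\'e, and its formation commutes with base change. Define $t(p)$ to be the map on $M$-homology induced by
$$\Sph[B]\xrightarrow{\ \tau_{E^p}\ }\Sph[E^p]\longrightarrow\Sph[E].$$
This is natural for pullback squares, and classical on Poincar\'e maps.

Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be finite maps. A tensor product of two spectra is invertible exactly when both factors are. So $D_{gf}\simeq D_f\otimes f^*D_g$ gives $X^{gf}=X^f\cap f^{-1}(Y^g)$. By naturality, $t(f)t(g)$ is induced by the composite of the transfers of the Poincar\'e maps $X^{gf}\to Y^g\to Z$, followed by the inclusion into $X$. By (3), this is $t(gf)$.
\end{proof}

\begin{rmk}
The transfer just constructed is functorial in the homotopy category. We do not know whether, for $M=H\F_2$, it lifts to a symmetric monoidal functor on the $\infty$-category of spans. The negative parts of Theorems \ref{thm:A} and \ref{thm:B} exclude such a lift in all the other cases.
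\pend\end{rmk}

\section{Composition up to Frobenius}\label{sec:frob}

In this section cohomology has $\F_\ell$ coefficients. Let $LW$ be the free loop anima of $W$. We write $\iota:W\to LW$ for the inclusion of constant loops, $\ev:LW\to W$ for evaluation, and $\psi_k:LW\to LW$ for the map which traverses a loop $k$ times. Let $A(W)$ be the $K$-theory spectrum of $(\Sp^W)^\omega$.

\begin{recoll}\label{rec:THH}
There is an equivalence $\THH((\Sp^W)^\omega)\simeq\Sph[LW]$, natural in $W$, with the following properties.
\begin{enumerate}
\item The functor $w\mapsto w_!\Sph$ induces a map $\Sph[W]\to A(W)$, whose composite with the Dennis trace $A(W)\to\Sph[LW]$ is $\iota$.
\item For a finite map $p:E\to B$, the functor $p^*$ induces a map $\tau^L(p):\Sph[LB]\to\Sph[LE]$. These maps respect composition, and $\tau(p)\simeq\ev\circ\tau^L(p)\circ\iota$. See \cite[Theorem 1.2]{LM} and \cite[Section 6.2]{CCRY}.
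\item If $W$ is connected, then after $\ell$-completion the Dennis trace followed by $1-\psi_\ell$ factors through the circle transfer $\Sigma\Sph[(LW)_{h\T}]\to\Sph[LW]$. This is the computation of topological cyclic homology in \cite{BHM}; see also \cite[Theorem IV.3.6]{NS}. \pend
\end{enumerate}
\end{recoll}

For $g:Y\to Z$, let $L_ZY=\operatorname{colim}_{z\in Z}LY_z$ be the anima of loops in the fibres. The map $L_ZY\to LY$ commutes with $\psi_k$ and with $\iota\circ\ev$.

\begin{lm}\label{lm:power}
If the fibres of $g$ are simply connected, then $\psi_{\ell^k}^*=(\iota\circ\ev)^*$ on $H^i(L_ZY)$ for $i<\ell^k$.
\end{lm}
\begin{proof}
Evaluation makes $L_ZY$ a group object over $Y$ with connected fibres, and $\psi_m$ is its $m$-th power map. So $H=H\F_\ell\otimes\Sph_Y[L_ZY]$ is a bialgebra in local systems of $H\F_\ell$-modules over $Y$. Homotopy classes of endomorphisms of $H$ form an associative $\F_\ell$-algebra under convolution. Its unit $e$ is induced by $\iota\circ\ev$, and $\psi_m$ induces the $m$-th convolution power of $\id$.

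Write $\id=e+\nu$. Then $\psi_{\ell^k}$ induces $e+\nu^{*\ell^k}$. The map $\nu$ factors through the fibre $\overline H$ of the counit, which is pointwise $1$-connective. Hence $\nu^{*\ell^k}$ factors through $\overline H^{\otimes\ell^k}$, whose colimit over $Y$ has no cohomology below degree $\ell^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $Z$ is connected, so that $Y$ is as well. Let $n=|\alpha|$. If $\ell$ and $n$ are both odd, every class of degree $n$ squares to zero and there is nothing to prove.

Otherwise, let $\Phi$ be the stable operation $P^{n/2}$ if $\ell$ is odd, and $\Sq^n$ if $\ell=2$. On the cohomology of an anima, $\Phi$ is the $\ell$-th power in degree $n$ and vanishes in lower degrees. Put
$$\gamma=\tau^L(g)\circ\iota:\Sph[Z]\to\Sph[LY],\qquad\zeta=\bigl(\ev\circ\tau^L(f)\bigr)^*\alpha\in H^n(LY).$$
By Recollection \ref{rec:THH}(2),
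$$\tau(gf)^*\alpha=\gamma^*\zeta,\qquad\tau(g)^*\tau(f)^*\alpha=\gamma^*(\iota\circ\ev)^*\zeta.$$
We must show that $\Phi$ kills the difference. Since $\Phi$ is stable, this is the identity
\begin{equation}\label{eq:goal}
\gamma^*\Phi\zeta=\gamma^*(\iota\circ\ev)^*\Phi\zeta.
\end{equation}

By Recollection \ref{rec:THH}(1) and the naturality of the Dennis trace, $\gamma$ factors as $\Sph[Z]\to A(Z)\xrightarrow{g^*}A(Y)\to\Sph[LY]$. Let $\xi\in H^n(LY)$. Its pullback along the circle transfer is a class of degree $n-1$ on the anima $(LY)_{h\T}$, and is therefore killed by $\Phi$. So $\Phi\xi$ pulls back to zero, and Recollection \ref{rec:THH}(3) gives $\gamma^*\Phi\xi=\gamma^*\psi_\ell^*\Phi\xi$. Applying this to $\xi=\zeta,\ \psi_\ell^*\zeta,\ \psi_{\ell^2}^*\zeta,\dots$ yields
\begin{equation}\label{eq:iterate}
\gamma^*\Phi\zeta=\gamma^*\psi_{\ell^k}^*\Phi\zeta\qquad\text{for all }k.
\end{equation}

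Finally, base change identifies $g^*z_!\Sph$ with the pushforward of $\Sph_{Y_z}$ along $Y_z\to Y$, naturally in $z\in Z$. Hence $\gamma$ is the colimit over $Z$ of maps $\Sph\to\Sph[LY_z]\to\Sph[LY]$, and so it factors through $\Sph[L_ZY]$. For $\ell^k>n\ell$, Lemma \ref{lm:power} identifies the right hand sides of \eqref{eq:iterate} and \eqref{eq:goal}.
\end{proof}

\begin{rmk}
The $\ell$-th power cannot be removed at any prime. In Theorem \ref{thm:basic} the fibres of $g$ are simply connected, and for $\alpha=b^*\omega$ the difference generates $H^4(S^4;\F_\ell)$.
\pend\end{rmk}

\appendix
\section{Thickening cellular maps}\label{sec:thick}

The following is a version of the standard fibrewise thickening construction. We give the proof because we need to keep track of the handles, and because our cells are not attached in order of dimension.

\begin{prop}\label{prop:thick}
Let $Z$ be a closed smooth manifold, and let $E\to Z$ be cellular, with cells of dimensions $d_1,\dots,d_r$. For every sufficiently large $n$, $E$ is equivalent over $Z$ to a smooth bundle $\N\to Z$ of compact $n$-manifolds such that
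\begin{enumerate}
\item the vertical tangent bundle of $\N$ is trivial;
\item $\N$ is obtained from $\emptyset$ by attaching handles $Z\times D^{d_k}\times D^{n-d_k}$ fibrewise, and their centres correspond to the centres of the cells.
\end{enumerate}
\end{prop}
\begin{proof}
Both properties survive multiplication by a disc, so it suffices to find one $n$. We argue by induction on $r$. Let $\N$ be a thickening of the first $r-1$ cells, with $n\geq1$, and fix a vertical framing. Put $d=d_r$. If $d=0$, take the disjoint union with $Z\times D^n$.

Otherwise, represent the attaching map by a smooth map $a:Z\times S^{d-1}\to\N$ over $Z$, with values in the interior. Its graph
$$Z\times S^{d-1}\longrightarrow\N\times S^{d-1}\subset\partial(\N\times D^d),\qquad(z,u)\longmapsto(a(z,u),u),$$
is a fibrewise embedding, and corresponds to $a$ under $\N\times D^d\simeq\N$. Its normal bundle in the boundary is the pullback along $a$ of the vertical tangent bundle of $\N$, so the framing trivializes it. Attach the handle $Z\times D^d\times D^n$ to $\N\times D^d$ along a fibrewise tubular neighbourhood, using this trivialization. The result is a smooth bundle by Ehresmann's theorem. It is equivalent to $E$ over $Z$ and satisfies (2).

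Its vertical tangent bundle is glued from the trivial bundles $\R^n\oplus\R^d$ over $\N\times D^d$ and over the handle. Consider the gluing map at a point $(z,u)$ of the attaching sphere. It is triangular, with off-diagonal term given by the derivative of $a$, and we deform this term linearly to zero. What remains is the identity on $\R^n\oplus u^\perp$ and $-1$ on $\R u$, because the outward normal of one piece is the inward normal of the other. So the clutching function sends $(z,u)$ to the reflection in $u$.

Since $n\geq1$, this function factors through the inclusion of $S^{d-1}$ as an equator of $S^d\subset\R^n\oplus\R^d$. It is therefore homotopic to a constant, which proves (1).
\end{proof}

\end{document}
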